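\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[Reality by Laplace expansion]{Reality of the special Schubert
calculus by Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile proved that an enumerative problem made of special Schubert
conditions and two arbitrary ones is transverse, with only real solutions,
for suitable real osculating flags.
We give a short, self-contained proof from Laplace expansion and the
implicit function theorem.
\end{abstract}

\maketitle

An enumerative problem with real data usually has some solutions that are not
real, and a question of Fulton~\cite{Fu} is how far a good choice of the data
can prevent this.
Sottile~\cite{So99} showed that it can be prevented entirely for special
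Schubert conditions on a Grassmannian, using planes that osculate a rational
normal curve.
His induction is brief because it rests on Pieri's formula and on two theorems
of Eisenbud and Harris~\cite[Theorems 2.3 and 8.1]{EH}.
One says that osculating Schubert cycles meet properly, and the other
identifies the limit scheme when a special cycle collides with an arbitrary
one.
Vakil~\cite{Va} later treated all Schubert problems, though not with
osculating flags.
Mukhin, Tarasov, and Varchenko~\cite{MTV1,MTV2} proved reality and
transversality for all Schubert problems and all distinct real points of
osculation, settling the conjecture of Shapiro and Shapiro.
This contains Sottile's theorem, but their proofs and the later approaches
of~\cite{LP,KP} are much longer than his.
For conditions of codimension one, Sottile gave an elementary argument from a
single determinantal equation~\cite{So00a,So03}.

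Here we prove the whole theorem of~\cite{So99} from such equations.
A special Schubert cycle of any codimension lies on many Schubert
hypersurfaces.
We choose some whose equations degenerate to Pl\"ucker coordinates, and these
suffice for the induction.
The limit scheme never has to be identified, and we use no properness theorem,
no Pieri formula, and no count of solutions.

\section*{Equations for special Schubert conditions}

Fix $m,p\geq1$, put $N=m+p$, and let $G$ be the Grassmannian of $p$-planes in
$\C^N$, of dimension $mp$.
Write $K_k(s)$ for the osculating $k$-plane at the point $s$ of a real
rational normal curve $\gamma$.
For a Schubert condition $w$, the flag $K_\bullet(s)$ defines a Schubert cycle
$\sigma_w(s)$ of codimension $|w|$.
The special cycles of codimension $a$ are
\begin{align*}
 \tau_a(s)&=\{H\in G\mid H\cap K_{m+1-a}(s)\neq0\},\\
 \tau^a(s)&=\{H\in G\mid \dim H\cap K_{m-1+a}(s)\geq a\}.
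\end{align*}
They are understood to be empty when $a>m$ and $a>p$, respectively.

\begin{thm}[Sottile~\cite{So99}]\label{main}
Suppose that $a_1+\cdots+a_n=mp$ with each $a_i$ a positive integer, and that
each $T_i$ is one of the families $\tau_{a_i}$, $\tau^{a_i}$.
One can choose real numbers $0<s_1<\cdots<s_n$ with the following property.
Whenever Schubert conditions $w,v$ and an index $k$ satisfy
$|w|+|v|+a_k+\cdots+a_n=mp$, the cycles in
\begin{equation}\label{int}
 \sigma_w(0)\cap\sigma_v(\infty)\cap T_k(s_k)\cap\cdots\cap T_n(s_n)
\end{equation}
meet transversally, and only at real points.
\end{thm}

The plan of moving one point at a time towards $0$ is that of~\cite{So99},
where it is traced to~\cite{HSS}.
The use of the torus action below, and the case $a=1$ of
Proposition~\ref{tools}(1), come from~\cite{So00a,So03}.

We first fix coordinates.
Take $\gamma(s)=(s^{N-1},\ldots,s,1)$, so that $K_k(0)$ is spanned by the last
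$k$ standard basis vectors and $K_k(\infty)$ by the first $k$.
Let $s\neq0$ act on $\C^N$ by $s.y=(s^{-1}y_1,\ldots,s^{-N}y_N)$.
Applying powers of $s\frac{d}{ds}$ to $s^{-N}\gamma(s)$ shows that
$$
 K_k(s)=s.K_k(1),\qquad
 K_k(1)=\{(f(1),\ldots,f(N))\mid f\in\C[z],\ \deg f<k\}.
$$
For $B\subset[N]=\{1,\ldots,N\}$, let $E_B$ be the space of vectors supported
on $B$.
Counting the polynomials that vanish on $[N]\setminus B$, we see that
$K=K_k(1)$ satisfies
\begin{equation}\label{gen}
 \dim K\cap E_B=\max(0,\ \dim K+\#B-N)\qquad\text{for all }B\subset[N].
\end{equation}

Both Schubert conditions and Pl\"ucker coordinates $x_J$ are indexed by
subsets $J=\{J_1<\cdots<J_p\}$ of $[N]$.
We order these componentwise and put $|J|=\sum_i(J_i-i)$.
The cycle $\sigma_u(0)$ is the closure of the cell $C_u$ of planes whose row
echelon form has its pivots in the columns $u$.
Two facts can be read off from echelon forms.
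\begin{enumerate}
\item[(A)]
 The coordinate $x_J$ vanishes on $\sigma_w(0)$ unless $J\geq w$.
 Reversing the columns, it vanishes on $\sigma_v(\infty)$ unless
 $J\leq v^\vee$, where $v^\vee=\{N+1-j\mid j\in v\}$ has $|v^\vee|=mp-|v|$.
\item[(B)]
 The cell $C_u$ lies in the chart $x_u\neq0$, and its ideal there is generated
 by some of the functions $x_J/x_u$ with $|J|<|u|$.
\end{enumerate}
For (B), represent the planes of the chart by matrices with the identity in
the columns $u$.
The other entries are affine coordinates, and $C_u$ is the linear subspace on
which the entries $(i,j)$ with $j<u_i$, $j\notin u$ vanish.
Such an entry is $\pm x_J/x_u$, where $J$ is $u$ with $u_i$ replaced by $j$.

All intersections in $G$ are taken as schemes.
Call a closed subscheme of $G$ {\it good} if each of its complex points is
real and has zero Zariski tangent space.
The empty scheme is good.

\begin{prop}\label{tools}
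\mbox{ }
\begin{enumerate}
\item
 Let $T$ be $\tau_a$ or $\tau^a$, and let $|I|<|w|+a$.
 There is a linear form $\ell_I(s)$ in the Pl\"ucker coordinates, with
 coefficients in $\R[s]$, such that $\ell_I(0)=x_I$ and $\ell_I(s)$ vanishes
 on the scheme $\sigma_w(0)\cap T(s)$ for every $s\neq0$.
\item
 Let $X_s\subset G$ be defined by finitely many forms with coefficients in
 $\R[s]$.
 If $X_0$ is good (respectively, empty), then so is $X_s$ for all real $s$
 near $0$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof. }
(1)
If $I\not\geq w$ or if $T(s)$ is empty, take $\ell_I=x_I$.
Assume neither holds, and let $K$ be the osculating plane that defines $T(1)$.
Given $A\subset[N]$ with $\#A=a-1$, set
$$
 L=K\cap E_{[N]\setminus A}\quad\text{if }T=\tau^a,\qquad\qquad
 L=K+E_A\quad\text{if }T=\tau_a.
$$
By~\eqref{gen}, $L$ is a real $m$-plane.
Every $H\in T(s)$ meets $s.L$ nontrivially, because $L$ has codimension $a-1$
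in $K$ in the first case and contains $K$ in the second.
Thus a basis of $s^{-1}.H$ followed by a real basis of $L$ has determinant
zero.
By Laplace expansion,
\begin{equation}\label{lap}
 \sum_J c_J\,s^{|J|}x_J=0\qquad\text{on }T(s),
\end{equation}
where $c_J\in\R$ is the signed maximal minor of $L$ in the columns
$[N]\setminus J$.
Now $c_J\neq0$ exactly when $E_J\oplus L=\C^N$.
This says $K\cap E_{J\setminus A}=0$ in the first case and
$K+E_{J\cup A}=\C^N$ in the second.
So~\eqref{gen} gives
$$
 c_J\neq0\quad\Longleftrightarrow\quad
 \begin{cases}
  A\subset J&\text{if }T=\tau^a,\\
  A\cap J=\emptyset&\text{if }T=\tau_a.
 \end{cases}
$$
We will choose $A$ so that
\begin{equation}\label{low}
 c_I\neq0,\quad\text{and}\quad
 |J|>|I|\ \text{ for every other $J\geq w$ with $c_J\neq0$.}
\end{equation}
Then we obtain $\ell_I(s)$ from~\eqref{lap} by dropping the terms with
$J\not\geq w$, which vanish on $\sigma_w(0)$, and dividing by $c_Is^{|I|}$.

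Suppose $T=\tau^a$.
Since $I\geq w$ and $|I|-|w|\leq a-1$, at most $a-1$ indices $i$ have
$I_i\neq w_i$.
As $a\leq p$, we may choose $A\subset I$ of size $a-1$ containing all these
$I_i$.
Let $J\geq w$ contain $A$.
Any $z\in I\setminus A$ equals $I_i=w_i$ for some $i$, so $J_i\geq z$, and $J$
has at least as many elements $\geq z$ as $I$ has.
This remains true when $A$ is removed from both sets.
Hence, for each $t$, the $t$th largest element of $J\setminus A$ is at least
the $t$th largest element of $I\setminus A$.
Summing over $t$ gives $|J|>|I|$ unless $J=I$, which is~\eqref{low}.

Suppose $T=\tau_a$.
The bijection $J\mapsto J^*=\{N+1-j\mid j\in[N]\setminus J\}$ from $p$-subsets
to $m$-subsets is transposition of Young diagrams, so it preserves the order
and $|\cdot|$.
The previous paragraph, applied to $I^*\geq w^*$, gives a set
$A'\subset I^*$.
Put $A=\{N+1-j\mid j\in A'\}$.
Then $A\cap J=\emptyset$ if and only if $A'\subset J^*$, and~\eqref{low}
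follows.
\smallskip

(2)
The good scheme $X_0$ is finite.
At each of its points, work in a standard chart and select $mp$ of the
equations with independent differentials there.
By the implicit function theorem, for small $s$ these have exactly one
solution in a fixed small complex ball about the point, and their
differentials are independent at that solution.
For real $s$ the ball and the equations are stable under conjugation, so the
solution is real.
Since $G$ is compact, $X_s$ lies in the union of the balls for small $s$.
Hence $X_s$ is good, and it is empty if $X_0$ is.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{main}. }
For a Schubert condition $v$ and $1\leq k\leq n+1$, put
$$
 Y_k=\sigma_v(\infty)\cap\bigcap_{i=k}^nT_i(s_i),\qquad
 d_k=mp-|v|-\sum_{i=k}^na_i.
$$
We choose $s_n,s_{n-1},\ldots,s_1$ in turn so that, for all $v$ and $w$,
\begin{equation}\label{ind}
 \sigma_w(0)\cap Y_k\ \text{ is good if $|w|=d_k$, and empty if $|w|>d_k$.}
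\end{equation}

Let $k=n+1$.
By (A), every $x_J$ vanishes on $\sigma_w(0)\cap\sigma_v(\infty)$, except
possibly those with $w\leq J\leq v^\vee$.
There is at most one such $J$ if $|w|=|v^\vee|$, and then the intersection
lies in a reduced coordinate point of Pl\"ucker space.
There is none if $|w|>|v^\vee|$.
So~\eqref{ind} holds.

Assume~\eqref{ind} for $k+1$.
Fix $v,w$ with $|w|\geq d_k$, and put $r=|w|+a_k$, so that $r\geq d_{k+1}$.
Using the forms of Proposition~\ref{tools}(1) for $w$ and $T_k$, define
$$
 X_s=Y_{k+1}\cap\{\ell_I(s)=0\ \text{ for all $I$ with }|I|<r\}.
$$
For $s\neq0$ this contains $\sigma_w(0)\cap T_k(s)\cap Y_{k+1}$ as a closed
subscheme.
\smallskip

\noindent{\bf Claim}: $X_0$ is good, and it is empty if $|w|>d_k$.
\smallskip

The scheme $X_0$ is cut out of $Y_{k+1}$ by the $x_I$ with $|I|<r$.
Let $H\in X_0$ lie in the cell $C_u$.
Since $x_u(H)\neq0$, we have $|u|\geq r$.
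Since $H\in\sigma_u(0)\cap Y_{k+1}$, we have $|u|\leq d_{k+1}$.
Therefore $|u|=r=d_{k+1}$, and in particular $|w|=d_k$.
By (B), near $H$ the scheme $X_0$ is a subscheme of
$\sigma_u(0)\cap Y_{k+1}$, which is good.
This proves the claim.
\smallskip

As $Y_{k+1}$ has real equations, Proposition~\ref{tools}(2) transfers the
claim to $X_s$ for small $s>0$, and thus to its subscheme
$\sigma_w(0)\cap T_k(s)\cap Y_{k+1}$.
There are finitely many pairs $v,w$, so every sufficiently small $s_k>0$
satisfies~\eqref{ind}.
We take $s_k<s_{k+1}$ if $k<n$.
This completes the induction.

Thus each point of~\eqref{int} is real, and the Zariski tangent spaces of the
cycles at that point intersect in zero.
The codimension of each tangent space is at most that of its cycle, and the
codimensions of the cycles add up to $mp$.
So equality holds for every cycle, which means that the cycles are smooth at
the point and meet transversally there.
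\qed\medskip

\noindent{\bf Remark. }
Proposition~\ref{tools}(1) is a weak, explicit form of one of the two
inclusions in the limit theorem~\cite[Theorem~8.1]{EH}, and the
equations~\eqref{lap} are classical incidence relations.
We claim no priority for either.
The saving is that nothing more is needed: goodness passes to closed
subschemes, so it does no harm if $X_s$ has extra points or if the family is
not flat.
Emptiness is also carried along in the induction of~\cite[Theorem~1.1]{So00b},
where a general position hypothesis supplies it.
Here it comes from the same equations as reality and transversality.

\section*{Consequences}

The planes defining $T_1(1),\ldots,T_n(1)$ entered the proof only through
being real and satisfying~\eqref{gen}.
Condition~\eqref{gen} holds for any subspace with no vanishing Pl\"ucker
coordinate, since such a subspace is complementary to every $E_B$ of
complementary dimension.
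The same proof therefore gives the following, which for conditions of
codimension one is due to Sottile~\cite[Theorem~4.2]{So03}.

\begin{cor}\label{torus}
For each $i$, let $M_i\subset\C^N$ be a real subspace with no vanishing
Pl\"ucker coordinate, of the same dimension as the osculating plane that
defines $T_i$.
Theorem~\ref{main} remains true when $T_i(s)$ is defined by $s.M_i$ in place
of that osculating plane.
Moreover, once $s_n,\ldots,s_{k+1}$ have been chosen, any sufficiently small
$s_k>0$ will do.
\end{cor}

For example, let $M_i$ be spanned by vectors $\gamma(t)$ at distinct positive
values of $t$.
Its Pl\"ucker coordinates are nonzero by Descartes' rule of signs, and $s.M_i$
is spanned by the vectors $\gamma(st)$.
So special conditions imposed by secant planes give transverse intersections
with only real points, as soon as the groups of points of secancy are scaled
far enough apart.
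The ratios within each group may be prescribed arbitrarily.
These are instances of the Secant Conjecture of~\cite{Sec} and of its version
that also allows osculating flags.

\end{document}
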